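\documentclass[12pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand*{\QQ}{\mathbb Q}
\newcommand*{\ZZ}{\mathbb Z}
\newcommand*{\bx}{\mathbf x}
\newcommand*{\bp}{\mathbf p}
\newcommand*{\bq}{\mathbf q}
\newcommand*{\bu}{\mathbf u}
\newcommand*{\bv}{\mathbf v}
\newcommand*{\bw}{\mathbf w}
\newcommand*{\bn}{\mathbf n}
\DeclareMathOperator{\SL}{SL}

\title[Combing hedgehogs with a cross product]{Combing hedgehogs over
  fields of Stufe $4$ with a cross product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $K$ be a field, and let $K[x,y,z]$ be generated by $x,y,z$
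  subject to
  \[
    x^2+y^2+z^2=1.
  \]
  Umberto Zannier asked when $(x,y,z)$ is the first row of a matrix in
  $\SL_3(K[x,y,z])$. By work of Alexey Ananyevskiy and Marc Levine,
  this happens exactly when $a^2+b^2+c^2+d^2=-1$ is solvable in $K$.
  Peter M\"uller found an explicit matrix in terms of $a,b,c,d$, and
  verified it by computer.

  We obtain such a matrix from a few lines of vector algebra, valid
  over any commutative ring. The same identity also proves the
  determinant formulas for M\"uller's own matrices, including the one
  over the $2$-adic integers.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Zannier's problem and M\"uller's matrix}
For a commutative ring $K$ we write
$K[x,y,z]=K[X,Y,Z]/(X^2+Y^2+Z^2-1)$, with $x,y,z$ the residue classes
of the variables. The following question is due to Umberto Zannier.

\begin{question}\label{que}
  For which fields $K$ can the row $(x,y,z)$ be completed to a matrix
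  in $\SL_3(K[x,y,z])$?
\end{question}

The answer depends on the \emph{Stufe} of $K$, the least number of
squares needed to represent $-1$. If $a^2+b^2=-1$, then Zannier's
matrix (see \cite[Section 1.1]{Mue})
\begin{equation}\label{zannier}
  \begin{pmatrix}x&y&z\\1&a&b\\0&bx+z&-ax-y\end{pmatrix}
\end{equation}
has determinant $-(a^2+b^2)x^2+y^2+z^2=1$. This takes care of $\QQ_p$
for odd $p$, but not of $\QQ_2$, whose Stufe is $4$.

Alexey Ananyevskiy and Marc Levine \cite{AL} proved, using Chow--Witt
groups, that a completion exists precisely when the Stufe is at most
$4$. Peter M\"uller \cite[Theorem 1.2]{Mue} made the existence
explicit. From $a^2+b^2+c^2+d^2=-1$ he produced a matrix with first
row $(x,y,z)$ and constant determinant, whose entries have degree at
most $1$ in $x,y,z$ and are integer polynomials in $a,b,c,d$. He found
it by extensive Gr\"obner basis computations and checked it by
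machine. Two later constructions are discussed in Section~\ref{earlier}.

Here is a matrix with the same properties, for which the whole proof
takes half a page.

\begin{theorem}\label{main}
  Let $K$ be a commutative ring, and let $a,b,c,d\in K$ satisfy
  $a^2+b^2+c^2+d^2=-1$. In $K[x,y,z]$ put
  \begin{align*}
    q_1&=d(x+bz-cy)-a,\\
    q_2&=d(y+cx-az)-b,\\
    q_3&=d(z+ay-bx)-c.
  \end{align*}
  Then
  \[
    \det\begin{pmatrix}
      x&y&z\\
      c+aq_2&-aq_1-cq_3&cq_2-a\\
      bq_2+cq_3&c-bq_1&-b-cq_1
    \end{pmatrix}=2cd(1+d^2).
  \]
\end{theorem}

Over a field of Stufe $4$ this determinant is nonzero for \emph{every}
choice of $a,b,c,d$, and we get a completion on dividing the last row
by it. In fact all fields of Stufe at most $4$ are accounted for:
\begin{itemize}
\item[(a)] If $-1$ is not a square, then $2\ne0$ and $1+d^2\ne0$. A
  representation of $-1$ has at least two nonzero terms, and we take
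  $c^2$ and $d^2$ to be two of them.
\item[(b)] If $i^2=-1$ and $2\ne0$, then $(a,b,c,d)=(i,0,i,1)$ gives
  the determinant $4i$.
\item[(c)] In characteristic $2$, where M\"uller's determinant
  vanishes as well, use \eqref{zannier} with $(a,b)=(1,0)$.
\end{itemize}

Theorem~\ref{main} is a special case of a single identity,
Lemma~\ref{key}. Two other special cases are M\"uller's theorems in
their original form \cite[Theorems 1.2 and 1.3]{Mue}.

\begin{theorem}[M\"uller]\label{mue}
  With $K$ and $a,b,c,d$ as in Theorem~\ref{main}, let $M$ have the
  rows $(x,y,z)$, $(m_1,m_2,m_3)$, $(m_4,m_5,m_6)$, where
  \begin{align*}
    m_1&=(a^2-b^2-2abc)y+(a^2c-b^2c+2ab)z,\\
    m_2&=(1+c^2+abc-a^2)x+(ac+2b+bc^2)y+(bc-2a-ac^2)z-acd,\\
    m_3&=(c+c^3-a^2c-ab)x+(a+2ac^2+bc)y+(b+2bc^2-ac)z+ad,\\
    m_4&=-d(a^2b+b^3)z+a(2abc-a^2+b^2),\\
    m_5&=d\bigl((bc-a+ab^2)x+(b^2c-2ab)y+(a^2+b^2-abc)z\bigr)\\
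       &\qquad+a(b^3+bc^2-a^2b-ac),\\
    m_6&=d\bigl((bc^2-ac+a^2b)x-a^2y+(2b^2c-ab)z\bigr)+a(2ab^2-bc+a).
  \end{align*}
  Then $\det(M)=2a^2(a^2+d^2)(a^2-b^2-2abc)$.
\end{theorem}

The sign here is the one in the verification code of
\cite[Section 2]{Mue}. The statement of \cite[Theorem 1.2]{Mue} is
printed with the opposite sign, a harmless misprint.

\begin{theorem}[M\"uller]\label{mue7}
  Let $\omega=\sqrt{-7}$. In $\ZZ[\omega][x,y,z]$ we have
  \[
    \det\begin{pmatrix}
      x&y&z\\
      \omega y-5z&2\omega x-\omega y+8z+3&-5x+5y+4\omega z+\omega\\
      -6z+1&3\omega x+\omega y+9z+1&-7x+y+5\omega z
    \end{pmatrix}=5.
  \]
\end{theorem}

As $-7$ is a square and $5$ is a unit in $\ZZ_2$, this yields a
completion over the $2$-adic integers.

\subsection{Vector fields on the sphere}
Put $\bx=(x,y,z)$. In a completion we may replace each of the two
lower rows $\bw$ by $\bw-(\bx\cdot\bw)\bx$ without changing the
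determinant. The new rows are orthogonal to $\bx$, so they are
tangent vector fields, and they are linearly independent at each point
of the sphere over an algebraic closure of $K$. In this sense the
hedgehog has been combed.

\subsection{Other explicit constructions}\label{earlier}
Ananyevskiy and Fasel \cite[Theorem 3.4]{AF} treat all smooth affine
quadrics $a_1x^2+a_2y^2+a_3z^2=1$. They deal with isotropic forms
separately. In the anisotropic case they choose a suitable basis of a
quaternion division algebra by a density argument, write down a matrix
in the new coordinates, compute its determinant directly, and change
coordinates back.

M\"uller \cite[Theorem 1.1]{Mue2} treats spheres of all dimensions by
elementary linear algebra. After a case distinction which provides
auxiliary vectors and a skew-symmetric matrix, he constructs one
affine-linear row and from it a completion with entries of degree at
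most $3$. Our rows, like his, come from a skew-symmetric map and an
affine function of $\bx$.

Both results are more general than Theorem~\ref{main}, and what we
contribute is the shorter proof in the case of the $2$-sphere. It needs
no auxiliary choices, no change of basis and no division, and the
determinant reduces to three dot products. The matrices themselves are
close relatives of the known ones: Section~\ref{examples} shows this
for those of \cite{Mue}, and for the sphere the matrix of \cite{AF}
belongs to the same family, written in a different basis. No result of
these papers is used in our proofs.

\section{Proof of Theorem \ref{main}}\label{proof}

We use the dot and cross product on $R^3$, for a commutative ring $R$,
with the usual rules
\[
  \det(\mathbf f,\mathbf g,\mathbf h)=\mathbf f\cdot(\mathbf g\times\mathbf h),
  \qquad
  \mathbf f\times(\mathbf g\times\mathbf h)
  =(\mathbf f\cdot\mathbf h)\mathbf g-(\mathbf f\cdot\mathbf g)\mathbf h.
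\]

\begin{lemma}\label{key}
  Let $\bx,\bp,\bu,\bv\in R^3$ and
  $\alpha,\beta,\gamma,\delta,\lambda\in R$, with $\bx\cdot\bx=1$ and
  $\bu\times\bv=\lambda\bp$. Put $s=\bp\cdot\bp$, $t=\bp\cdot\bx$,
  and
  \[
    \bq=\beta\bx+\gamma\,\bp\times\bx+\delta\bp,\qquad
    \bw(\bn)=\alpha\bn+\bn\times\bq\quad(\bn\in R^3).
  \]
  Then
  \[
    \det\bigl(\bx,\bw(\bu),\bw(\bv)\bigr)=\lambda\bigl(
    (\alpha\gamma+\beta\delta)t^2+(\alpha^2+\beta^2+\delta^2s)t
    +(\beta\delta-\alpha\gamma)s\bigr).
  \]
\end{lemma}

\begin{proof}
  The two rules give
  $\bu\times(\bv\times\bq)+(\bu\times\bq)\times\bv=(\bu\times\bv)\times\bq$
  and
  $(\bu\times\bq)\times(\bv\times\bq)=((\bu\times\bv)\cdot\bq)\,\bq$.
  Hence
  \begin{equation}\label{cof}
    \bw(\bu)\times\bw(\bv)
    =\lambda\bigl(\alpha^2\bp+\alpha\,\bp\times\bq+(\bp\cdot\bq)\,\bq\bigr).
  \end{equation}
  Since $\bp\times\bx$ is orthogonal to $\bx$ and $\bp$, and
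  $\bp\times(\bp\times\bx)=t\bp-s\bx$, we have
  \[
    \bx\cdot(\bp\times\bq)=\gamma(t^2-s),\qquad
    \bp\cdot\bq=\beta t+\delta s,\qquad
    \bx\cdot\bq=\beta+\delta t.
  \]
  So the dot product of \eqref{cof} with $\bx$ is
  \[
    \lambda\bigl(\alpha^2t+\alpha\gamma(t^2-s)
    +(\beta t+\delta s)(\beta+\delta t)\bigr),
  \]
  as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
  Take $\bx=(x,y,z)$, $\bp=(a,b,c)$, $\bu=(c,0,-a)$, $\bv=(0,c,-b)$
  and $(\alpha,\beta,\gamma,\delta)=(1,d,d,-1)$. Then
  $\bq=(q_1,q_2,q_3)$, and the rows of the matrix are $\bx$,
  $\bw(\bu)$, $\bw(\bv)$. We have $\lambda=c$ and $s=-(1+d^2)$, so the
  determinant is
  \[
    c\bigl((d-d)t^2+(1+d^2+s)t-2ds\bigr)=2cd(1+d^2).\qedhere
  \]
\end{proof}

Formula \eqref{cof} is the classical expression for the cofactor matrix
of a scalar plus a skew-symmetric $3\times3$ matrix. The lemma also
shows why four squares appear. The determinant is a quadratic
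polynomial in the single function $t$. Its leading coefficient is
removed by the choice of $\gamma$, and its middle coefficient
$\alpha^2+\beta^2+\delta^2s$ is a sum of five squares.

\section{The examples in Theorems \ref{mue} and \ref{mue7}}\label{examples}

We only have to recognize the rows of these matrices. If
$\bn\cdot\bp=0$, then $\bn\times(\bp\times\bx)=(\bn\cdot\bx)\bp$, so
\begin{equation}\label{row}
  \bw(\bn)=\beta\,\bn\times\bx+\gamma(\bn\cdot\bx)\bp
  +\alpha\bn-\delta\,\bp\times\bn.
\end{equation}

\begin{proof}[Proof of Theorem \ref{mue}]
  It suffices to treat the ring generated over $\ZZ$ by
  $a,b,c,d,x,y,z$ subject only to the two quadratic relations. It is
  free over the polynomial ring $\ZZ[b,c,d,x,y]$ with basis
  $1,a,z,az$, so $d$ is not a zero divisor. Take
  $(\alpha,\beta,\gamma,\delta)=(a^2,ad,d,-a)$ and
  \[
    \bp=(-b,1,c),\quad \bu=(1+c^2,\,ac+b,\,bc-a),\quad
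    \bv=(bc-a,\,-ab,\,b^2).
  \]
  Then $\bu\cdot\bp=\bv\cdot\bp=0$ and
  $\bu\times\bv=(a^2-b^2-2abc)\bp$. As $s=-(a^2+d^2)$, the
  coefficients of $t^2$ and $t$ in Lemma~\ref{key} vanish, and
  \begin{equation}\label{ddet}
    \det\bigl(\bx,\bw(\bu),\bw(\bv)\bigr)=2a^2d(a^2+d^2)(a^2-b^2-2abc).
  \end{equation}
  For $\bn=(n_1,n_2,n_3)$ orthogonal to $\bp$, formula \eqref{row}
  reads
  \begin{multline*}
    \bw(\bn)+bdn_1\bx=d\,\bx
    \begin{pmatrix}
      0&n_1+an_3&cn_1-an_2\\
      -bn_2-an_3&bn_1+n_2&an_1+cn_2\\
      an_2-bn_3&n_3-an_1&bn_1+cn_3
    \end{pmatrix}\\
    +a(a\bn+\bp\times\bn).
  \end{multline*}
  Furthermore,
  \begin{align*}
    a\bu+\bp\times\bu&=(1+a^2+b^2+c^2)(0,c,-1)=d^2(0,-c,1),\\
    a\bv+\bp\times\bv&=(2abc-a^2+b^2,\ b^3+bc^2-a^2b-ac,\ 2ab^2-bc+a).
  \end{align*}
  Inserting $\bn=\bu$ and $\bn=\bv$ therefore gives $d(m_1,m_2,m_3)$
  and $(m_4,m_5,m_6)$, respectively. Adding multiples of $\bx$ to the
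  lower rows does not affect the determinant, so \eqref{ddet} equals
  $d\det(M)$. Now cancel $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mue7}]
  We may compute in the larger ring $\QQ(\omega)[x,y,z]$. Take
  $(\alpha,\beta,\gamma,\delta)=(\frac12,1,1,-\frac12)$ and
  \[
    \bp=(\omega,-\omega,3),\qquad \bu=(-1,2,\omega),\qquad
    \bv=(-2,1,\omega).
  \]
  Then $\bu\times\bv=\bp$ and $s=-5$, so Lemma~\ref{key} gives
  $\det(\bx,\bw(\bu),\bw(\bv))=5$. By \eqref{row},
  \begin{align*}
    \bw(\bu)&=(2z-\omega y,\ \omega x+z,\ -2x-y)+(-x+2y+\omega z)\bp+(0,3,\omega),\\
    \bw(\bv)&=(z-\omega y,\ \omega x+2z,\ -x-2y)+(-2x+y+\omega z)\bp+(1,1,0).
  \end{align*}
  The two lower rows in the theorem are $\bw(\bu)+\omega\bx$ and
  $\bw(\bv)+2\omega\bx$.
\end{proof}

\end{document}
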